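\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\absval}[1]{\left\vert #1 \right\vert}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Win}{\mathrm{Win}}

\begin{document}

\title[Tree-Decompositions of Small Spread]{Tree-Decompositions of Small
  Spread in Graphs of Bounded Tree-Width and Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that every graph of tree-width $k$ and maximum degree $\Delta$
  has a tree-decomposition of width $O(k+\Delta)$ in which every vertex
  lies in $2^{O(\sqrt{k}\log k)}$ bags. We also show that
  $2^{\Omega((k/\log k)^{1/3})}$ bags per vertex may be necessary, even
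  if width $f(k)\cdot\Delta$ is allowed for an arbitrary function $f$.

  The largest number of bags containing a single vertex is called the
  spread of a decomposition. Distel, Kaul, Kaul and Wood recently
  obtained width $O(k\Delta)$ with spread $2^{O(k)}$, and with spread $3$
  for outerplanar graphs. By our results the spread needed for width
  linear in $\Delta$ is subexponential in $k$, but is not bounded by any
  polynomial.

  For every $s\geq 2$ we furthermore construct decompositions of spread
  $s$ and width $O(k\Delta^{1+1/(s-1)})$, and prove that no smaller
  exponent of $\Delta$ works for all $k$. This exponent was previously
  known only for $s=2$, the case of domino tree-width.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A tree-decomposition covers a graph by bags which are arranged in a tree.
Its width limits the number of vertices in a bag, but not the number of
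bags in which a vertex occurs. The maximum of the latter over all
vertices is the \emph{spread} of the decomposition. A vertex must meet
each of its neighbours in some bag, so the product of width and spread is
at least the maximum degree. Which combinations of width and spread can
be guaranteed in graphs of tree-width $k$ and maximum degree $\Delta$?

This question goes back to Ding and Oporowski~\cite{DO95} and to
Bodlaender and Engelfriet~\cite{BE97}, and its two extreme cases are well
understood. If the width is to be independent of $\Delta$, then width
$14k+13$ and spread $\Delta+1$ are possible by a theorem of
Wood~\cite{Wood25}; see~\cite{BGNR26} for the optimal coefficient of $k$.
At the other end, decompositions of spread $2$ are known as \emph{domino}
tree-decompositions. Bodlaender~\cite{Bod99} constructed such
decompositions of width $O(k\Delta^2)$, and Distel, Kaul, Kaul and
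Wood~\cite{DKKW26} proved that this is optimal. We are concerned with the
range between these extremes.

\subsection*{Linear Width}

If the spread is to be independent of $\Delta$, the best one can hope for
is width linear in $\Delta$. Let $\sigma(k)$ be the least $s$ such that
all graphs of tree-width at most $k$ have tree-decompositions of spread
at most $s$ and width $O_k(\Delta)$. Using chordal completions, Distel et
al.~\cite{DKKW26} showed that $\sigma(k)\leq 2^{O(k)}$, with width
$O(k\Delta)$. They also showed that spread $3$ suffices for outerplanar
graphs, although these already require quadratic width at spread $2$.
Their results leave every order of growth from constant to exponential
open for $\sigma$. We rule out both ends by proving
\[
2^{\Omega((k/\log k)^{1/3})}\;\leq\;\sigma(k)\;\leq\;2^{O(\sqrt{k}\log k)}.
\]
The upper bound holds with width $\max\{\Delta,14k+13\}$, so it improves
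on~\cite{DKKW26} in both parameters.

\subsection*{Constant Spread}

In particular, no constant spread gives linear width for all $k$. In
Section~\ref{sec:constant} we determine what a constant spread $s$ does
give: width $O(k\Delta^{1+1/(s-1)})$ is always possible, whereas width
$\Omega_k(\Delta^{1+1/(s-1)-1/k})$ may be necessary if $k\geq s$. Thus the
optimal exponent, taken over all classes of bounded tree-width, is
$s/(s-1)$. For spread $3$, linear width fails already at tree-width~$3$.

\section{Preliminaries and Notation}
\label{sec:prelim}

We write $[n]$ for $\{1,\ldots,n\}$, so that $[0]=\emptyset$, and $\log$
for the binary logarithm. Throughout, $k$ and $\Delta$ are positive
integers.

\subsection{Graphs}

Graphs are finite and simple. For a set $C$ of vertices, $N(C)$ is the
set of vertices outside $C$ with a neighbour in $C$. We identify a
component with its vertex set and regard the empty set as a clique.

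An \emph{ordered chordal graph} is a graph with a linear order on its
vertices such that the smaller neighbours of each vertex form a clique.
This property is inherited by induced subgraphs. If all cliques of such a
graph have at most $\kappa$ vertices, then colouring greedily along the
order gives a proper colouring with at most $\kappa$ colours.

\subsection{Tree-Decompositions}

A \emph{tree-decomposition} $(\cT,\cV)$ of a graph $G$ assigns a
\emph{bag} $\cV_x\subseteq V(G)$ to each node $x$ of a tree $\cT$, such
that
\begin{itemize}
\item for each vertex $v$, the set $\cT_v:=\{x\mid v\in\cV_x\}$ is a
  non-empty subtree of $\cT$, and
\item $\cT_u\cap\cT_v\neq\emptyset$ for each edge $uv$.
\end{itemize}
Its \emph{width} is $\max_x\absval{\cV_x}-1$ and its \emph{spread} is
$\max_v\absval{\cT_v}$. The \emph{tree-width} of $G$ is the least width of
a tree-decomposition of $G$. If $C$ is a connected set of vertices, then
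$\bigcup_{v\in C}\cT_v$ is a subtree. The \emph{top} of a subtree of a
rooted tree is its node closest to the root.

For graphs of small degree we will use the following result.
\begin{theorem}[Wood~\cite{Wood25}]
  \label{thm:wood}
  Every graph of tree-width at most $k$ has a tree-decomposition of width
  at most $14k+13$ in which each vertex $v$ lies in at most $\deg(v)+1$
  bags.
\end{theorem}

The next lemma combines two standard facts about separators
(cf.~\cite[Section~2]{DKKW26}). We include a proof because we also need
the graph~$H$.
\begin{lemma}
  \label{lem:separator}
  Let $G=(V,E)$ be a non-empty graph of tree-width at most $k$, let
  $w:V\to[0,\infty)$, and let $p\geq 1$ be an integer. There are a
  non-empty set $X\subseteq V$ with $\absval{X}\leq 2p(k+1)$ and an
  ordered chordal graph $H$ on $X$, with cliques of size at most $2k+2$,
  such that for every component $C$ of $G-X$
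  \begin{itemize}
  \item $w(C)\leq w(V)/p$, and
  \item $N(C)$ is a clique of $H$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Take a rooted tree-decomposition $(\cT,\cV)$ of width at most $k$ with
  non-empty bags, and place the weight of each vertex $v$ on the top of
  $\cT_v$. As long as possible, choose a lowest node whose remaining
  subtree weighs more than $w(V)/p$, mark it, and discard that subtree.
  This marks at most $p-1$ nodes. Mark the root as well, and let $M$ be
  the closure of the marked nodes under lowest common ancestors. Then
  $\absval{M}<2p$, and each component of $\cT-M$ weighs at most $w(V)/p$.
  Put $X:=\bigcup_{x\in M}\cV_x$.

  For $x\in M$ let $x^-$ be its nearest proper ancestor in $M$, with
  $x^-:=x$ for the root. This makes $M$ a rooted tree. Let
  $D_x:=\cV_x\cup\cV_{x^-}$, and join two vertices in $H$ if they lie in
  a common set $D_x$. For $v\in X$, the set $M\cap\cT_v$ is a subtree of
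  $M$. Adding the children of its nodes gives the subtree
  $M_v:=\{x\mid v\in D_x\}$. Order $X$ by non-decreasing depth of the top
  of $M_v$. If $x$ is the top of $M_v$, then $v$ and all its smaller
  neighbours in $H$ lie in $D_x$. Hence $H$ is ordered chordal with
  cliques of size at most $2k+2$.

  For a component $C$ of $G-X$, the subtree $\bigcup_{v\in C}\cT_v$ lies
  in one component $Y$ of $\cT-M$. This gives the bound on $w(C)$. The
  neighbours of $Y$ in $\cT$ are the parent $x'$ of its top and at most
  one further node $x$, since two further nodes would have their lowest
  common ancestor in $Y$. If $x$ exists then $x^-=x'$. Each vertex of
  $N(C)$ lies in the bag of a neighbour of $Y$, so $N(C)$ is contained in
  $D_x$ or in $D_{x'}$.
\end{proof}

\section{Tree-Decompositions of Linear Width}
\label{sec:main}

Our main theorem gives the two bounds on $\sigma(k)$.
\begin{theorem}
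  \label{thm:main}
  There are constants $c,c'>0$ with the following properties.
  \begin{enumerate}[(a)]
  \item For $k\geq 2$, every graph of tree-width at most $k$ and maximum
    degree at most $\Delta$ has a tree-decomposition of width at most
    $\max\{\Delta,14k+13\}$ and spread at most $2^{c\sqrt{k}\log k}$.
  \item For every sufficiently large $k$ there is an $\epsilon>0$ such
    that, for infinitely many $\Delta$, some graph of tree-width at most
    $k$ and maximum degree at most $\Delta$ has no tree-decomposition of
    width at most $\Delta^{1+\epsilon}$ and spread at most
    $2^{c'(k/\log k)^{1/3}}$.
  \end{enumerate}
\end{theorem}

Part~(b) is proved in Section~\ref{sec:lower}. For part~(a) we put a
separator $X$ into the root bag and recurse on the components of $G-X$,
as in the known constructions of tree-partitions~\cite{DO95,DKKW26}. The
difficulty is that a vertex of $X$ may be attached to $\Delta$
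components, so it cannot be handed down to each of them. We therefore
arrange the cliques $N(C)$ along the branches of a shallow tree in which
no vertex is used too often. This is the purpose of the first of the
following two lemmas. The second one exchanges width for spread.

\begin{lemma}
  \label{lem:bundles}
  Let $H$ be an ordered chordal graph with cliques of size at most
  $\kappa$. Put $j:=\lceil\sqrt{\kappa}\rceil$ and $D:=(1+j^3)^j$. There
  is a family $\cB$ of subsets of $V(H)$, called \emph{bundles}, such
  that
  \begin{enumerate}[(i)]
  \item deleting the maximum of a non-empty bundle leaves a bundle,
  \item every clique of $H$ is contained in a bundle,
  \item every bundle has at most $D$ elements, and
  \item every vertex is the maximum of at most $D$ bundles.
  \end{enumerate}
\end{lemma}

\begin{lemma}
  \label{lem:split}
  Let $G$ have tree-width at most $k$ and maximum degree at most
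  $\Delta$, and let $d\geq 1$ be an integer. There is a graph $G'$ of
  tree-width at most $3k+2$ and maximum degree at most $d+2$ from which
  $G$ arises by contracting disjoint paths with at most
  $\lceil\Delta/d\rceil$ vertices each.
\end{lemma}

Both lemmas are proved in Section~\ref{sec:lemmas}. Note that the family
of all cliques satisfies (i)--(iii), but only gives the bound
$2^{\kappa-1}$ in (iv). The gain comes from allowing bundles which are
much larger than cliques.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
  Let $\kappa:=2k+2$, and let $D$ be as in Lemma~\ref{lem:bundles}. We
  first prove the following claim by induction on $\absval{V(G)}$.

  \smallskip
  \emph{Let $G$ have tree-width at most $k$ and maximum degree at most
    $\Delta$, and let $S\subseteq V(G)$ with
    $\absval{S}\leq\kappa\Delta$. Then $G$ has a rooted
    tree-decomposition with bags of size at most $(2\kappa^2+D)\Delta$
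    and spread at most $1+D+D^2$, such that $S$ is contained in the root
    bag and each vertex of $S$ lies in at most $1+D^2$ bags.}
  \smallskip

  We may assume that $G$ is non-empty. Apply Lemma~\ref{lem:separator} to
  the indicator function of $S$ with $p:=\absval{S}+1$. Every component
  of $G-X$ has weight less than $1$, so $S\subseteq X$. Moreover
  $\absval{X}\leq p\kappa\leq 2\kappa^2\Delta$.

  Let $\cB$ be the family of bundles for $H$. By (i) it is a tree with
  root $\emptyset$, in which the parent of a bundle is obtained by
  deleting its maximum. Write $A\preceq B$ if $A$ is an initial segment
  of $B$, i.e.\ if $A$ is an ancestor of $B$ or equal to $B$. For each
  component $C$ of $G-X$ choose a bundle $B_C\supseteq N(C)$, and let
  $S_C$ be the set of vertices of $C$ with a neighbour in $X$. Then
  $\absval{S_C}\leq\kappa\Delta$. Since $X\neq\emptyset$, induction gives
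  a decomposition for $G[C]$ and $S_C$. We make its root a child of
  $B_C$. The bag of a node $A\in\cB$ consists of
  \begin{itemize}
  \item the vertices $\max B$, for all non-empty $B\in\cB$ with
    $A\preceq B$, and
  \item the vertices of $C$ with a neighbour in $A$, for all components
    $C$ with $A\preceq B_C$.
  \end{itemize}

  By (i) and (ii) every vertex of $X$ is the maximum of some bundle. Thus
  the root bag is $X$, and it covers all edges inside $X$. An edge $vz$
  with $v\in X$ and $z\in C$ is covered at the initial segment of $B_C$
  with maximum $v$. All other edges are covered by induction.

  The nodes whose bags contain $v\in X$ form a union of at most $D$ paths
  from the root, each with at most $D$ edges. This is a subtree with at
  most $1+D^2$ nodes. The nodes of $\cB$ whose bags contain $z\in S_C$
  form a path with at most $D$ nodes which ends in $B_C$. This path
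  attaches to the at most $1+D^2$ nodes for $z$ in the decomposition of
  $G[C]$, because these include its root. The vertices of
  $C\setminus S_C$ receive no new bags. Finally, each new bag has size at
  most $\absval{X}+D\Delta$. This proves the claim.

  Applying the claim with $3k+2$ in place of $k$, we obtain an integer
  $Q=2^{O(\sqrt{k}\log k)}$ such that every graph of tree-width at most
  $3k+2$ and maximum degree at most $\Delta'$ has a tree-decomposition
  with bags of size at most $Q\Delta'$ and spread at most $Q$.

  Now let $G$ be as in the theorem. If $\Delta<3Q$, then
  Theorem~\ref{thm:wood} gives the required decomposition. Otherwise put
  $d:=\lfloor\Delta/(3Q)\rfloor$, so that $d+2\leq\Delta/Q$ and
  $\lceil\Delta/d\rceil\leq 6Q$. The graph $G'$ of Lemma~\ref{lem:split}
  has a tree-decomposition with bags of size at most $\Delta$ and spread
  at most $Q$. Replacing each vertex of $G'$ by the vertex of $G$ to
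  which it is contracted gives a tree-decomposition of $G$ with bags of
  size at most $\Delta$ and spread at most $6Q^2$.
\end{proof}

\section{Covering Cliques and Splitting Vertices}
\label{sec:lemmas}

\subsection{Destroying Long Increasing Paths}

A path in an ordered graph is \emph{increasing} if its vertices appear in
increasing order. The following lemma is a version of the iterated
layering argument which shows that graphs of bounded tree-width are
fractionally tree-depth-fragile; see Dvo\v{r}\'ak and
Sereni~\cite{DS20}.

\begin{lemma}
  \label{lem:layers}
  Let $H$ be an ordered chordal graph with cliques of size at most $j$,
  and let $r\geq 1$. There are sets $Z_1,\ldots,Z_r\subseteq V(H)$ such
  that each vertex lies in at most $j-1$ of them, and for each $i$ every
  increasing path in $H-Z_i$ has at most $r^{j-1}$ vertices.
\end{lemma}
\begin{proof}
  For $j=1$ there are no edges, and we take all $Z_i$ empty. Let
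  $j\geq 2$. Put $\ell(v):=0$ if $v$ has no smaller neighbour. Otherwise
  put $\ell(v):=1+\min_u\ell(u)$, where $u$ ranges over the smaller
  neighbours of $v$, and let $v^*$ be a neighbour attaining the minimum.
  Every edge $uv$ with $u<v$ satisfies
  \begin{equation}
    \label{eq:layers}
    \ell(u)\leq\ell(v)\leq\ell(u)+1.
  \end{equation}
  The second inequality holds by definition. The first follows by
  induction on $v$: the vertices $u$ and $v^*$ are equal or adjacent, so
  $\ell(u)\leq\ell(v^*)+1=\ell(v)$.

  Let $H'$ be the spanning subgraph of $H$ formed by the edges whose ends
  have the same value of $\ell$. It is ordered chordal. A clique of $H'$
  with at least two vertices and maximum $v$ is extended in $H$ by $v^*$.
  So the cliques of $H'$ have size at most $j-1$, and induction gives
  sets $Z_1',\ldots,Z_r'$ for $H'$. Put
  \[
  Z_i:=Z_i'\cup\{v\mid \ell(v)\equiv i\pmod r\}.
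  \]
  Each vertex lies in at most $j-1$ of these sets. By~\eqref{eq:layers},
  an increasing path in $H-Z_i$ splits into fewer than $r$ increasing
  paths of $H'-Z_i'$, each with at most $r^{j-2}$ vertices.
\end{proof}

\subsection{Constructing the Bundles}

The paths in Lemma~\ref{lem:layers} may be exponentially long in the
clique size. We therefore apply the lemma only to parts of $H$ with
cliques of size about $\sqrt{\kappa}$, and combine one path from each
part. The lengths of the paths then add up, while the numbers of choices
multiply.

\begin{proof}[Proof of Lemma~\ref{lem:bundles}]
  Colour $H$ properly with $j^2\geq\kappa$ colours, and partition $V(H)$
  into sets $V_1,\ldots,V_j$, each a union of $j$ colour classes. Put
  $r:=j^2$. For $a\in[j]$ apply Lemma~\ref{lem:layers} to $H[V_a]$, and
  let $V_{a,1},\ldots,V_{a,r}$ be the complements in $V_a$ of the
  resulting sets $Z_i$. A clique of $H[V_a]$ meets at most $j(j-1)<r$ of
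  the $Z_i$, so it is contained in some $V_{a,i}$.

  For $v\in V_{a,i}$ define a set $P_{a,i}(v)$ recursively. If $v$ has no
  smaller neighbour in $V_{a,i}$, it is $\{v\}$. Otherwise it is
  $\{v\}\cup P_{a,i}(u)$, where $u$ is the largest such neighbour. This
  set is the vertex set of an increasing path, so it has at most
  $r^{j-1}$ elements. By induction on $v$ it contains all smaller
  neighbours of $v$ in $V_{a,i}$, because those other than $u$ are
  smaller neighbours of $u$.

  An \emph{$a$-strand} is a set which is empty or of the form
  $P_{a,i}(v)$. A \emph{bundle} is a set $P_1\cup\cdots\cup P_j$ such
  that each $P_a$ is an $a$-strand and the maxima of the non-empty $P_a$
  form a clique in $H$.

  For (i), let $v$ be the maximum of a bundle. Deleting $v$ from its
  strand leaves a strand. Afterwards the maxima of all non-empty strands
  are smaller neighbours of $v$, so they form a clique.

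  For (ii), let $K$ be a clique. If $K\cap V_a=\emptyset$, let $P_a$ be
  empty. Otherwise choose $i$ with $K\cap V_a\subseteq V_{a,i}$ and let
  $P_a:=P_{a,i}(\max(K\cap V_a))$. This strand contains $K\cap V_a$ and
  its maximum lies in $K$. Hence the union of the $P_a$ is a bundle
  containing $K$.

  A bundle has at most $jr^{j-1}\leq D$ elements, which is (iii). For
  (iv), fix a vertex $v$. In a bundle with maximum $v$, the maxima of the
  strands lie in the clique formed by $v$ and its smaller neighbours.
  This clique has at most $j$ vertices in $V_a$. So there are at most
  $1+jr$ choices for each $P_a$, and at most $(1+jr)^j=D$ choices in
  total.
\end{proof}

\subsection{Splitting Vertices}

That vertices can be split without much effect on the tree-width was
shown by Markov and Shi~\cite{MS11}. The form we need has a short direct
proof.

\begin{proof}[Proof of Lemma~\ref{lem:split}]
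  Isolated vertices can be left unchanged, so assume there are none. By
  duplicating bags we obtain a rooted tree-decomposition of $G$ of width
  at most $k$ in which every node has at most two children, and every
  edge $e$ of $G$ has its own leaf $x_e$ whose bag contains both ends of
  $e$. Fix a depth-first tour of the tree. It visits each leaf once and
  each inner node at most three times.

  For a vertex $v$, list its edges $e_1,\ldots,e_m$ in the order in which
  their leaves are visited. Replace $v$ by a path $v_1\ldots v_m$, where
  $v_i$ inherits the edge $e_i$. Assign to $v_i$ the tree path from
  $x_{e_i}$ to $x_{e_{i+1}}$ if $i<m$, and assign to $v_m$ the single
  node $x_{e_m}$. Adjacent vertices receive intersecting paths, so this
  is a tree-decomposition of the new graph. The paths of $v_1,\ldots,v_m$
  lie in $\cT_v$ and in consecutive segments of the tour, so no node is
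  on more than three of them. Hence the width is at most $3k+2$.

  To obtain $G'$, cut each path $v_1\ldots v_m$ into $\lceil m/d\rceil$
  subpaths with at most $d$ vertices and contract these. This does not
  increase the tree-width, and all degrees are at most $d+2$.
\end{proof}

\section{Graphs Requiring Large Spread}
\label{sec:lower}

We now prove Theorem~\ref{thm:main}(b). Our graphs are trees of large
degree with additional long edges between ancestors and descendants. We
will see that along a typical branch, each long edge forces a new node on
one path of the decomposition tree, and that the relevant part of this
path is short. The tree-width is kept small by deciding only gradually
which long edges are present. A decomposition of small spread cannot
anticipate these decisions.

\subsection{Separated Branches}
\label{sec:branches}

Let $R$ be the complete $q$-ary tree of depth $n$, where $q\geq 2$, and
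let $G$ be a graph obtained from $R$ by adding edges. Let $(\cT,\cV)$ be a
tree-decomposition of $G$ with spread at most $s$ and bags of size at
most $W$. A \emph{branch} is a path $v_0,\ldots,v_n$ in $R$ from the root
to a leaf. For $g\geq 1$, it is \emph{$g$-separated} if
$\cT_{v_i}\cap\cT_{v_j}=\emptyset$ whenever $j-i\geq g$.

\begin{lemma}
  \label{lem:separated}
  A uniformly random branch fails to be $g$-separated with probability at
  most $2nsW/q^g$.
\end{lemma}
\begin{proof}
  At most $sW$ vertices share a bag with $v_i$. Given $v_i$, the vertex
  $v_j$ is uniformly distributed on $q^{j-i}$ vertices. Now sum
  $sW/q^{j-i}$ over $j\geq i+g$ and $0\leq i<n$.
\end{proof}

Root $\cT$ at a node of $\cT_{v_0}$. A branch determines the subtrees
\[
U_i:=\bigcup_{j\leq i}\cT_{v_j}
\qquad\text{and}\qquad
F_i:=\bigcup_{j\geq i}\cT_{v_j}.
\]
Each $U_i$ contains the root and has at most $s(i+1)$ nodes. Choose a node
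$y\in\cT_{v_n}$, and let $P$ be the path from the root to $y$. Then
$P\cap U_i$ is an initial segment of $P$, and we call its last node
$x_i$. The nodes $x_0,x_1,\ldots$ appear on $P$ in this order, possibly
with repetitions.

\begin{lemma}
  \label{lem:exit}
  Let $Y$ be a subtree of $\cT$ which meets $U_i$.
  \begin{enumerate}[(a)]
  \item If $y\in Y$, then $x_i\in Y$.
  \item If the branch is $g$-separated, $i+g\leq n$, and $Y$ meets
    $F_{i+g}$, then $x_i\neq y$, and $Y$ contains both $x_i$ and its
    successor on $P$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If $y\in U_i$, then $x_i=y$. Otherwise the edge from $x_i$ to its
  successor on $P$ is the only edge leaving the component of $\cT-U_i$
  which contains $y$. This proves (a). In (b), the subtree $F_{i+g}$
  contains $y$ and avoids $U_i$, so it lies in this component.
\end{proof}

\subsection{The Construction}

Let $J=2^\lambda$ be a sufficiently large power of two, and put
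\[
s:=2^J,\quad t:=100J^2\lambda,\quad m:=J2^Jt,\quad h:=2m,\quad n:=2h+1.
\]
Let $q$ be a positive multiple of $2^t$, and let $R$ be as above. Label
the children of each inner vertex by vectors in $\{0,1\}^t$, using each
vector equally often. The labels on a random branch are then independent
and uniformly distributed.

The labels on a branch control $t$ knockout competitions among the
indices in $[m]$. This is a delayed form of the random merge-and-halve
sampling used for data streams (cf.~\cite{ACHPWY13}). For $0\leq j\leq J$
partition $[m]$ into intervals of length $\ell_j:=2^jt$, the
\emph{blocks of level $j$}. Let $e(\beta)$ be the last element of a block
$\beta$. Each block gets a $t$-tuple $\Win(\beta)$ of distinct
\emph{winners}, which we also treat as a set. On level $0$ these are the
elements of $\beta$ in increasing order. A block $\beta$ of level
$j\geq 1$ consists of two blocks $\beta'$ and $\beta''$ of level $j-1$,
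and it is \emph{decided} at time
\[
d(\beta):=e(\beta)+\ell_j\leq h.
\]
The $a$-th entry of $\Win(\beta)$ is the $a$-th entry of $\Win(\beta')$
or of $\Win(\beta'')$, according to the $a$-th bit in the label of
$v_{d(\beta)}$. The other of these two entries is \emph{eliminated} at
time $d(\beta)$. Note that $\Win(\beta')$ and $\Win(\beta'')$ are
determined by $v_0,\ldots,v_{d(\beta)-1}$. The $Jt$ winners of the blocks
of level $J$ are the \emph{survivors}. They are determined by $v_h$.

We obtain $G$ from $R$ by adding, for every branch, the \emph{long edges}
\[
v_iv_{i+h}\qquad\text{for }i=0,\ i=h,\text{ and all survivors }i.
\]
The maximum degree of $G$ is at most $q^h+q+2\leq\Delta:=2q^h$.

\begin{lemma}
  \label{lem:treewidth}
  The tree-width of $G$ is at most $5Jt+3$.
\end{lemma}
\begin{proof}
  Call $i\in[m]$ \emph{alive} at $v_d$ if $i\leq d$ and $i$ is not
  eliminated at any time up to $d$. At most $Jt$ alive indices are
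  winners of a block of level $J$ which has been decided by time $d$. For
  any other alive $i$, let $\beta$ be the block of least level $j\geq 1$
  with $i\in\beta$ and $d(\beta)>d$. Then $i$ is one of the $2t$ winners
  of $\beta'$ and $\beta''$, and
  $e(\beta)-\ell_j<d<e(\beta)+\ell_j$. At most two blocks of each level
  satisfy this. So at most $5Jt$ indices are alive at $v_d$.

  We use $R$ as the decomposition tree. The bag of $v_d$ consists of the
  $v_i$ with $i$ alive at $v_d$, together with $v_0$, $v_d$, the parent
  of $v_d$ if $d\geq 1$, and $v_h$ if $d\geq h$. Each vertex occupies a
  subtree with itself as the top. Each edge is covered at its end
  farther from the root.
\end{proof}

The remainder of this section proves the following lemma.
\begin{lemma}
  \label{lem:lower}
  Every tree-decomposition of $G$ of spread at most $s$ has a bag with
  more than $q^{h+1}/(4ns)$ vertices.
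\end{lemma}

This implies Theorem~\ref{thm:main}(b). Given $k$, take the largest power
of two $J$ with $500J^3\log J+3\leq k$. Then
$J=\Omega((k/\log k)^{1/3})$, and $G$ has tree-width at most $k$. The
numbers $h$, $n$ and $s$ do not depend on $q$. So for $\epsilon:=1/(2h)$
and all large $q$ we have $q^{h+1}/(4ns)>\Delta^{1+\epsilon}+1$.

\subsection{Traces}

Suppose that $(\cT,\cV)$ is a counterexample to Lemma~\ref{lem:lower}. By
Lemma~\ref{lem:separated}, a random branch is $(h+1)$-separated with
probability at least $1/2$.

Given a branch, the \emph{birth} of a node $z\in U_n$ is the least $i$
with $z\in\cT_{v_i}$. The \emph{trace} $I(z)$ is the set of births of the
nodes on the path from the root to $z$, including $z$. The subtree
$U_\tau$ and the traces of its nodes are determined by
$v_0,\ldots,v_\tau$. We write $I:=I(y)$. The nodes of $P$ born at time at
most $\tau$ are exactly those up to $x_\tau$, so
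\begin{equation}
  \label{eq:prefix}
  I(x_\tau)\cap[\tau]=I\cap[\tau].
\end{equation}

\begin{lemma}
  \label{lem:trace}
  If the branch is $(h+1)$-separated, then $I$ contains all survivors and
  $\absval{I\cap[m]}\leq s$.
\end{lemma}
\begin{proof}
  Let $v_iv_{i+h}$ be a long edge on the branch. Then $\cT_{v_{i+h}}$
  meets both $U_i$ and $F_{i+h+1}$, so it contains $x_i$ by
  Lemma~\ref{lem:exit}(b). It is disjoint from $\cT_{v_j}$ for all $j<i$.
  Hence $x_i$ is born at time $i$, and $i\in I$.

  The cases $i=0$ and $i=h$ show that $x_0$ and $x_h$ both lie in
  $\cT_{v_h}$. So the segment of $P$ between them has at most $s$ nodes.
  It contains every node of $P$ whose birth is in $[m]$.
\end{proof}

For a block $\beta$ of positive level and a set $A$ of indices put
\[
\delta_\beta(A):=\absval{A\cap\Win(\beta)}
-\frac{\absval{A\cap\Win(\beta')}+\absval{A\cap\Win(\beta'')}}{2}.
\]
Let $\bar\delta_j$ be the average of $\delta_\beta(I)$, and $a_j$ the
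average of $\absval{I\cap\Win(\beta)}$, over the blocks of level $j$. Then
$\bar\delta_j=a_j-a_{j-1}$. On an $(h+1)$-separated branch,
Lemma~\ref{lem:trace} gives $a_J=t$ and $a_0\leq s/(J2^J)\leq 1$.
Therefore
\begin{equation}
  \label{eq:large}
  \sum_{j=1}^J\bar\delta_j\geq t/2.
\end{equation}

\subsection{Bounding the Deviations}

For a fixed set $A$ the deviation $\delta_\beta(A)$ has mean zero. The set
$I$ is not fixed, but at any time before $h$ there are at most $sh$
candidates for it. We show that this amount of choice, which has to be
shared among all levels, is too small for~\eqref{eq:large}.

For $0\leq r\leq\tau<h$ and a set $A$ of indices let
\[
N_\tau(r,A):=\absval{\{z\in U_\tau\mid I(z)\cap[r]=A\cap[r]\}}\leq sh.
\]
On each level $j\geq 1$, divide the $J2^{J-j}$ blocks into \emph{groups}
of $J$ consecutive blocks. There are fewer than $2^J$ groups in total.
For a block $\beta$ of level $j$, let $b(\beta)+1$ be the first index in
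its group, and let $\Theta_\beta$ be the set of the $\ell_j/2$ integers
$\tau$ with
\[
e(\beta)+\ell_j/2\leq\tau<d(\beta).
\]

Fix a group $\Gamma$, and let $b$ be the common value of $b(\beta)$ for
$\beta\in\Gamma$. Condition on $v_0,\ldots,v_b$ and fix $z\in U_b$. For
$\beta\in\Gamma$ and $A\subseteq[e(\beta)]$ with $A\cap[b]=I(z)\cap[b]$
define
\[
\mu_{\beta,z}(A):=\frac{1}{\absval{\Theta_\beta}}
\sum_{\tau\in\Theta_\beta}\frac{N_\tau(e(\beta),A)}{N_\tau(b,I(z))}.
\]
The denominators are positive because they count $z$. Thus
$\mu_{\beta,z}$ is a probability distribution on these sets $A$, and it
is determined by $v_0,\ldots,v_{d(\beta)-1}$. With $\theta:=2/J$ put
\[
Z_{\beta,z}:=\sum_A\mu_{\beta,z}(A)\exp(\theta\,\delta_\beta(A)).
\]
Given $v_0,\ldots,v_{d(\beta)-1}$, each $\delta_\beta(A)$ is a sum of $t$
independent variables, each of which is identically $0$ or uniform on
$\{-1/2,1/2\}$. So the conditional expectation of $Z_{\beta,z}$ is at
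most $\cosh(\theta/2)^t\leq\exp(\theta^2t/8)$. Moreover $Z_{\beta,z}$ is
determined by $v_0,\ldots,v_{d(\beta)}$, and the times $d(\beta)$ for
$\beta\in\Gamma$ are distinct and larger than $b$. It follows that
$\prod_{\beta\in\Gamma}Z_{\beta,z}$ has expectation at most
$\exp(J\theta^2t/8)$.

Put $K:=2^{J+1}sh$. By Markov's inequality and a union bound, with
probability more than $1/2$ we have
\begin{equation}
  \label{eq:markov}
  \sum_{\beta\in\Gamma}\ln Z_{\beta,z}\leq J\theta^2t/8+\ln K
\end{equation}
for all groups $\Gamma$ and all $z$ in the corresponding set $U_b$. We
may therefore fix an $(h+1)$-separated branch which
satisfies~\eqref{eq:markov}.

Let $\nu_\tau(r):=\ln N_\tau(r,I)$. By~\eqref{eq:prefix} the node
$x_\tau$ is counted, so $0\leq\nu_\tau(r)\leq\ln K$. Also,
$\nu_\tau(r)$ is non-increasing in $r$. Define
\[
\eta_\beta:=\frac{1}{\absval{\Theta_\beta}}\sum_{\tau\in\Theta_\beta}
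\bigl(\nu_\tau(b(\beta))-\nu_\tau(e(\beta))\bigr),
\]
and let $\bar\eta_j$ be the average of $\eta_\beta$ over the blocks of
level $j$. We apply~\eqref{eq:markov} with $z=x_b$. Keeping only the term
$A=I\cap[e(\beta)]$ of $Z_{\beta,z}$ and using the concavity of the
logarithm, we get
$\ln Z_{\beta,z}\geq\theta\,\delta_\beta(I)-\eta_\beta$. Dividing
\eqref{eq:markov} by $J$ and averaging over the groups of level $j$ now
gives
\begin{equation}
  \label{eq:level}
  \theta\bar\delta_j\leq\bar\eta_j+\theta^2t/8+(\ln K)/J.
\end{equation}

It remains to bound the sum of the $\bar\eta_j$. There are $m/\ell_j$
blocks of level $j$, so
\[
\sum_{j=1}^J\bar\eta_j=\frac{2}{m}\sum_{\tau<h}\;
\sum_{\beta:\,\tau\in\Theta_\beta}\;\sum_{r=b(\beta)+1}^{e(\beta)}
\bigl(\nu_\tau(r-1)-\nu_\tau(r)\bigr).
\]
Fix $\tau$. On each level at most one block has $\tau\in\Theta_\beta$. If
$r$ occurs in the inner sum for such a block of level $j$, then
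\[
\ell_j/2\leq\tau-r<(J+1)\ell_j\leq 2J\ell_j.
\]
For given $r$ this holds for at most $\log(4J)=\lambda+2$ levels. The
differences $\nu_\tau(r-1)-\nu_\tau(r)$ are non-negative, and their sum
over $r\in[\tau]$ is at most $\ln K$. Since $h=2m$, we conclude that
\begin{equation}
  \label{eq:entropy}
  \sum_{j=1}^J\bar\eta_j\leq 4(\lambda+2)\ln K.
\end{equation}

Summing~\eqref{eq:level} over $j$, and using \eqref{eq:large},
\eqref{eq:entropy} and $\theta=2/J$, we obtain
\[
\frac{t}{J}\leq\frac{t}{2J}+(4\lambda+9)\ln K,
\]
and hence $t\leq 26J\lambda\ln K$. But $K=4Jt\cdot 8^J$, so
$\ln K\leq 3J$ for large $J$. This gives $t\leq 78J^2\lambda$, contrary
to the choice of $t$. The proofs of Lemma~\ref{lem:lower} and
Theorem~\ref{thm:main}(b) are complete.

\section{Constant Spread}
\label{sec:constant}

We finally fix the spread and ask for the width. The following theorem
extends Bodlaender's bound~\cite{Bod99} from $s=2$ to all $s$.

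\begin{theorem}
  \label{thm:constupper}
  Let $s\geq 2$. Every graph of tree-width at most $k$ and maximum degree
  at most $\Delta$ has a tree-decomposition of spread at most $s$ and
  width at most $32(k+1)\Delta^{1+1/(s-1)}$.
\end{theorem}

In particular, spread $O(\log\Delta)$ suffices for width $O(k\Delta)$,
whatever the value of $k$.

\begin{proof}
  Put $b:=\lceil\Delta^{1/(s-1)}\rceil$ and $m:=4b(k+1)\Delta$. We prove
  the following by induction on $\absval{V(G)}$, where $S_i$ should be
  thought of as the vertices which have already been used in $i$ bags.

  \smallskip
  \emph{Let $G$ be as in the theorem, and let
    $S_1,\ldots,S_{s-1}\subseteq V(G)$ be disjoint sets with
    $\sum_i b^i\absval{S_i}\leq m$. Then $G$ has a rooted
    tree-decomposition with bags of size at most $4m$ and spread at most
    $s$, such that each $S_i$ is contained in the root bag and each
    vertex of $S_i$ lies in at most $s-i$ bags.}
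  \smallskip

  The theorem follows by taking all $S_i$ empty, since
  $b\leq 2\Delta^{1/(s-1)}$.

  Let $G$ be non-empty and put $S:=S_1\cup\cdots\cup S_{s-1}$. Give weight
  $b^i$ to the vertices of $S_i$ for $i\leq s-2$, weight $1$ to those of
  $N(S_{s-1})\setminus S$, and weight $0$ to all others. As
  $\Delta\leq b^{s-1}$, the total weight is at most $m$. Let $X$ be given
  by Lemma~\ref{lem:separator} with $p:=2b$, so that
  $\absval{X}\leq m/\Delta$. Put
  \[
  S_0:=N(X\cup S_{s-1})\setminus S,
  \]
  and take $X\cup S_0\cup S$ as the root bag. We have
  $\absval{S_0}\leq\Delta\absval{X}+\Delta\absval{S_{s-1}}\leq 2m$ and
  $\absval{S}\leq m$, so this bag has size at most $4m$.

  A component $C$ of $G-X$ has weight at most $m/(2b)$, and at most
  $(2k+2)\Delta=m/(2b)$ of its vertices have a neighbour in $X$. Hence
  \[
  \sum_{i=0}^{s-2}b^{i+1}\absval{S_i\cap C}
  \leq b\Bigl(\frac{m}{2b}+\frac{m}{2b}\Bigr)=m.
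  \]
  So we can apply induction to $G[C\setminus S_{s-1}]$, with $S_i\cap C$
  in the role of $S_{i+1}$. We attach the roots of the resulting
  decompositions to our root.

  The root bag covers all edges with an end in $X\cup S_{s-1}$, and the
  other edges are covered by induction. The vertices of $X\cup S_{s-1}$
  lie in the root bag only. A vertex of $S_i\cap C$ with
  $0\leq i\leq s-2$ lies in the root bag and in at most $s-i-1$ further
  bags, which form a subtree containing the child for $C$. All remaining
  vertices occur only in the decomposition for their component.
\end{proof}

The matching lower bound uses the tools of Section~\ref{sec:branches},
this time with all long edges present.

\begin{theorem}
  \label{thm:constlower}
  Let $k\geq s\geq 2$ and $\rho:=\lceil k/(s-1)\rceil-1$. For infinitely
  many $\Delta$ there is a graph of tree-width at most $k$ and maximum
  degree at most $\Delta$ in which every tree-decomposition of spread at
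  most $s$ has a bag of size at least
  \[
  \frac{\Delta^{1+\rho/k}}{24ks}\;\geq\;
  \frac{\Delta^{1+1/(s-1)-1/k}}{24ks}.
  \]
\end{theorem}

For $k=s=3$ this gives width $\Omega(\Delta^{4/3})$.

\begin{proof}
  Note that $\rho\geq 1$ and $(s-1)\rho\leq k-1$. Let $q\geq 2$, and let
  $R$ be the complete $q$-ary tree of depth $n:=3k$. Obtain $G$ by
  joining every vertex to all its descendants at distance exactly $k$.
  The bags consisting of a vertex and its at most $k$ nearest ancestors
  show that $G$ has tree-width at most $k$. Its maximum degree is at most
  $q^k+q+2\leq\Delta:=2q^k$.

  Consider a tree-decomposition of spread at most $s$ with bags of size
  at most $W$. We show that no branch is $(k+\rho)$-separated. By
  Lemma~\ref{lem:separated} this implies
  $W\geq q^{k+\rho}/(6ks)\geq\Delta^{1+\rho/k}/(24ks)$.

  Suppose that some branch is $(k+\rho)$-separated. For
  $\rho\leq i\leq 2k$, the subtree $F_{i+k}$ contains $y$, and it meets
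  $U_i$ because of the edge $v_iv_{i+k}$. So it contains $x_i$ by
  Lemma~\ref{lem:exit}(a). Since it avoids $U_{i-\rho}$, we get
  \begin{equation}
    \label{eq:advance}
    x_i\neq x_{i-\rho}\qquad\text{for }\rho\leq i\leq 2k.
  \end{equation}
  In particular there is an $i<\rho$ with $x_i\neq x_{i+1}$. Put
  $i':=i+k-\rho$. The subtree $\cT_{v_{i+k}}$ meets $\cT_{v_i}$ and
  $\cT_{v_{i+2k}}$. By Lemma~\ref{lem:exit}(b), applied to $i$ and to
  $i'$, it contains the segment of $P$ from $x_i$ to the successor of
  $x_{i'}$. As $i+1+(s-2)\rho\leq i'$, this segment contains
  \[
  x_i,\ x_{i+1},\ x_{i+1+\rho},\ \ldots,\ x_{i+1+(s-2)\rho}
  \]
  and one later node. By~\eqref{eq:advance} these are $s+1$ distinct
  nodes, so $v_{i+k}$ lies in more than $s$ bags, a contradiction.
\end{proof}

\section*{Conclusion and Further Research}

For every fixed spread $s$, the optimal exponent of $\Delta$ in the width,
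taken over all classes of bounded tree-width, is $s/(s-1)$. To bring the
exponent down to $1$ the spread has to grow with the tree-width, at a
rate which is superpolynomial but subexponential.

We have not determined this rate. Up to logarithmic factors,
Theorem~\ref{thm:main} places $\log\sigma(k)$ between $k^{1/3}$ and
$k^{1/2}$. Since the spread in our construction is polynomial in $k$ and
in the number $D$ of Lemma~\ref{lem:bundles}, a smaller order of
magnitude for $\log D$ would carry over to the upper bound.

Two questions on constant spread also remain. Theorems
\ref{thm:constupper} and~\ref{thm:constlower} determine the exponent for
a fixed pair $k\geq s\geq 3$ only up to an additive error of $1/k$. And
while the factor $k$ in Theorem~\ref{thm:constupper} is necessary for
$s=2$ by~\cite{DKKW26}, we do not know whether it is for larger $s$.

\begin{thebibliography}{9}

\bibitem{ACHPWY13}
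Pankaj~K. Agarwal, Graham Cormode, Zengfeng Huang, Jeff~M. Phillips,
  Zhewei Wei, and Ke~Yi.
\newblock Mergeable summaries.
\newblock {\em ACM Transactions on Database Systems}, 38(4):26, 2013.

\bibitem{Bod99}
Hans~L. Bodlaender.
\newblock A note on domino treewidth.
\newblock {\em Discrete Mathematics and Theoretical Computer Science},
  3(4):141--150, 1999.

\bibitem{BE97}
Hans~L. Bodlaender and Joost Engelfriet.
\newblock Domino treewidth.
\newblock {\em Journal of Algorithms}, 24(1):94--123, 1997.

\bibitem{BGNR26}
Hans~L. Bodlaender, Carla Groenland, Sergey Norin, and Neil Rahman.
\newblock Trade-off between spread and width for tree decompositions.
\newblock arXiv:2601.04040, 2026.

\bibitem{DO95}
Guoli Ding and Bogdan Oporowski.
\newblock Some results on tree decomposition of graphs.
\newblock {\em Journal of Graph Theory}, 20(4):481--499, 1995.

\bibitem{DKKW26}
Marc Distel, Neel Kaul, Raj Kaul, and David~R. Wood.
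\newblock Tree-partitions and small-spread tree-decompositions.
\newblock arXiv:2604.05690, 2026.

\bibitem{DS20}
Zden\v{e}k Dvo\v{r}\'ak and Jean-S\'ebastien Sereni.
\newblock On fractional fragility rates of graph classes.
\newblock {\em Electronic Journal of Combinatorics}, 27(4):P4.9, 2020.

\bibitem{MS11}
Igor~L. Markov and Yaoyun Shi.
\newblock Constant-degree graph expansions that preserve treewidth.
\newblock {\em Algorithmica}, 59(4):461--470, 2011.

\bibitem{Wood25}
David~R. Wood.
\newblock Tree decompositions with small width, spread, order and degree.
\newblock arXiv preprint, 2025.

\end{thebibliography}

\end{document}
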